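# Symmetries of filtered structures from lowest-order terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Kruglikov's theorem that the symmetry algebra of a filtered structure is bounded by its Tanaka algebra. In exponential coordinates the symmetry equations are triangular, and their diagonal part is the system of the flat model. This one fact gives both the graded embedding and the dimension bounds. The symbol may vary, the reductions may have any order, and no regularity of the Lie equation is needed.

## 1. Known results and what is new

Tanaka [T] bounded the symmetry algebra of a structure with constant symbol by constructing a tower of bundles with an absolute parallelism. Zelenko [Z] and Alekseevsky–David [AD] simplified this construction, and Hong–Hwang [HH] extended it to varying symbols.

Kruglikov [K11] proved the bound for distributions with varying symbol and no further structure. His proof uses estimates for iterated brackets, a comparison of two filtrations, and prolongation–projection.

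The general result is [K14, Theorem 1]. It says that the graded symmetry algebra $\operatorname{gr}\mathcal S$ embeds naturally in the Tanaka algebra $\mathfrak g(x)$ at every regular point $x$ of the Lie equation. It also gives $\dim\mathcal S\le\sup\dim\mathfrak g(x)$, with $\inf$ in place of $\sup$ for structures of finite type. That proof uses filtered $D$-modules, completion to involution, filtered Cartan–Kuranishi and Cartan–Kähler theorems, and the jet-determination and semicontinuity results of [K11].

This paper contributes the following.

* The whole theorem is proved with Taylor series, linear algebra and uniqueness for linear ODEs. None of the results above is used. Tanaka's bundles appear only because reductions are defined in terms of them.
* The embedding is obtained for all filtered structures at every point where $\mathfrak g(x)$ is defined, regular or not.
* An example, independent of the proof, shows that the dimension bounds fail if the derived flag is allowed to change rank. Constant ranks are assumed explicitly in [K11] and implicitly in [K14, §4], which uses a frame adapted to the flag.

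The ingredients have classical sources. Taking terms of lowest weight is standard in CR geometry [CM]. Lemma 2 is the nilpotent approximation [RS, HM, B]. The first half of Lemma 3 is Tanaka's description of the flat model [T, §6]. Reducing a finite type system to an ODE is classical; see [N] for a weighted version. We prove what we need from all of these.

## 2. Setting and statement

Let $M$ be a connected smooth manifold and $\Delta\subset TM$ a bracket-generating subbundle of rank $r$. Dimensions are counted in $\mathbb N\cup\{\infty\}$.

**The symbol.** Let $\Delta_i(x)$ be spanned by the values at $x$ of brackets of at most $i$ sections of $\Delta$. Let $\nu$ be minimal with $\Delta_\nu(x)=T_xM$. Put
$$\mathfrak m=\bigoplus_{i=1}^{\nu}\mathfrak m_{-i},\qquad \mathfrak m_{-i}=\Delta_i(x)/\Delta_{i-1}(x),\qquad \Delta_0=0 .$$
We say that *the symbol is defined at $x$* if the commutator of vector fields induces a graded bracket on $\mathfrak m$. This always holds when the $\Delta_i$ have constant ranks. The Lie algebra $\mathfrak m$ is then generated by $\mathfrak m_{-1}=\Delta_x$.

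By definition, the prolongation $\hat{\mathfrak m}$ is the largest graded Lie algebra with negative part $\mathfrak m$ in which no nonzero element of degree $\ge0$ commutes with $\mathfrak m$. Any graded Lie algebra with these two properties embeds in $\hat{\mathfrak m}$, degree by degree, through $u\mapsto\operatorname{ad}u|_{\mathfrak m}$.

Put $\mathfrak t_0=\operatorname{End}\Delta_x$ and $\mathfrak t_k=\operatorname{Hom}(\Delta_x,\mathfrak t_{k-1})$. For $k\ge0$ we regard $\hat{\mathfrak m}_k$ as a subspace of $\mathfrak t_k$, writing
$$u(v_1,\dots,v_j)=[\dots[u,v_1],\dots,v_j],\qquad v_i\in\Delta_x .$$

**Reductions.** Let $P_0$ be the frame bundle of $\Delta$. For $\ell\ge1$, let $P_\ell$ consist of the pairs $(p,h)$, where $p\in P_{\ell-1}$ lies over $y\in M$ and $h:\Delta_y\to T_pP_{\ell-1}$ is a linear lift. The vertical tangent space of $P_0$ is $\mathfrak t_0$. Inductively, varying $h$ by maps into $\mathfrak t_{\ell-1}$ makes $\mathfrak t_\ell$ a space of vectors tangent to the fibres of $P_\ell\to P_{\ell-1}$. A vector field $X$ preserving $\Delta$ lifts, through its flow, to a field $X^{(\ell)}$ on $P_\ell$.

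Tanaka's bundles $\mathcal G_\ell$ consist of adapted frames, which are determined by their restrictions to degree $-1$ ([K14, §2], [Z]). Thus $\mathcal G_\ell\subset P_\ell$. A *reduction of order $\ell$* is a subbundle $\tilde{\mathcal G}_\ell$ of $\mathcal G_\ell\to\mathcal G_{\ell-1}$, where $\mathcal G_{-1}=M$. Over $y$, its fibres have tangent space $\tilde{\mathfrak g}_\ell(y)$. We use only that $\tilde{\mathcal G}_\ell$ is a submanifold of $P_\ell$, fibred over $M$, whose tangent spaces meet $\mathfrak t_\ell$ in $\tilde{\mathfrak g}_\ell$.

A *filtered structure* is $\Delta$ together with finitely many successive reductions. Its symmetry algebra $\mathcal S$ consists of the vector fields that preserve $\Delta$ and whose lifts are tangent to the reductions. Its *Tanaka algebra* $\mathfrak g(x)$ has components
$$\mathfrak g_k(x)=\{u\in\hat{\mathfrak m}_k:\ u(v_1,\dots,v_{k-\ell})\in\tilde{\mathfrak g}_\ell(x)\text{ for all reductions of order }\ell\le k\text{ and all }v_i\in\Delta_x\}.$$
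The structure has *finite type* if $\mathfrak g_\kappa(x)=0$ for some $\kappa>0$ and all $x$. Every $\mathfrak g(x)$ is then finite-dimensional, because $\mathfrak g_{k+1}\subset\operatorname{Hom}(\Delta_x,\mathfrak g_k)$ for $k\geq 0$.

**Theorem.** *Let $\mathcal S$ be the symmetry algebra of a filtered structure.*

**(a)** *Let $x$ be any point where the symbol is defined. There are a Lie algebra filtration $\mathcal S=\mathcal S^{-\nu}\supset\mathcal S^{-\nu+1}\supset\cdots$ and linear maps $\sigma_k:\mathcal S^k\to\mathfrak g_k(x)$ with kernels $\mathcal S^{k+1}$. They induce an injective homomorphism of graded Lie algebras $\operatorname{gr}\mathcal S\to\mathfrak g(x)$.*

*The filtration and the embedding are natural. Indeed, for $k<0$, $\sigma_k(X)$ is the class of $-X(x)$ in $\mathfrak m_k$. For $k\ge0$,*
$$\sigma_k(X)(v_1,\dots,v_k)\,v_0=[V_1,[\dots[V_k,[X,V_0]]\dots]](x),\tag{$*$}$$
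*where the $V_i$ are any sections of $\Delta$ with $V_i(x)=v_i$.*

**(b)** *Let the $\Delta_i$ have constant ranks. Then $\dim\mathcal S\le\sup_M\dim\mathfrak g(x)$. If every $\mathfrak g(x)$ is finite-dimensional, in particular if the structure has finite type, then*
$$\dim\mathcal S\le\inf_M\dim\mathfrak g(x).$$

By $(*)$, this is the filtration defined by iterated brackets in [K11], which is also that of [K14].

## 3. Proof

### 3.1. The equations of a symmetry

Fix a frame $Y_1,\dots,Y_r$ of $\Delta$ near $x$. It identifies the nearby fibres with $\Delta_x$. For $v\in\Delta_x$ put $Y_v=\sum v^aY_a$. A field $X$ preserves $\Delta$ exactly when
$$[X,Y_v]=Y_{Av}\qquad(v\in\Delta_x)\tag{1}$$
for some matrix function $A$, which is then unique. Define $\nabla^jA$, with values in $\mathfrak t_j$, by $\nabla^jA(v_1,\dots,v_j)=Y_{v_1}\cdots Y_{v_j}A$.

**Lemma 1.** *For each reduction of order $\ell$, all symmetries satisfy near $x$ an equation*
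$$\Lambda(\nabla^\ell A)=\Lambda'(X,A,\dots,\nabla^{\ell-1}A),\tag{2}$$
*where $\Lambda,\Lambda'$ are linear maps depending smoothly on the point $y$, and $\ker\Lambda(y)=\tilde{\mathfrak g}_\ell(y)$. For $\ell=0$ the right side is $\Lambda'(X)$.*

*Proof.* The frame gives a fibre coordinate $g\in GL_r$ on $P_0$. The lift $X^{(0)}$ is $\dot y=X$, $\dot g=-Ag$.

Coordinates $q$ on the fibres of $P_{\ell-1}\to M$ give coordinates $q$ and $q_a=dq(hY_a)$ on the fibres of $P_\ell\to M$. If $X^{(\ell-1)}$ has $\dot q=\Phi(y,q)$, then by the chain rule $X^{(\ell)}$ has
$$\dot q_a=d\Phi(hY_a)+dq(h[X,Y_a])=Y_a\Phi+(\partial_q\Phi)\,q_a+\sum_bA_a^bq_b .$$
By induction, $X^{(\ell)}$ is the vector $-\nabla^\ell A\in\mathfrak t_\ell$ plus a linear expression in $X,A,\dots,\nabla^{\ell-1}A$ with smooth coefficients.

Along a local section of $\tilde{\mathcal G}_\ell\to M$, choose smooth linear equations for $T\tilde{\mathcal G}_\ell$. Applying them to $X^{(\ell)}$ gives (2), with $\Lambda$ their restriction to $\mathfrak t_\ell$. ∎

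**Remark.** From now on only (1) and (2) are used. So the theorem holds for any Lie algebra of vector fields that locally satisfy such equations, with $\tilde{\mathfrak g}_\ell=\ker\Lambda$. The rank of $\Lambda$ may vary, and no bundles are needed. For example, preserving a metric $\rho$ on $\Delta$ reads $\rho(A\cdot,\cdot)+\rho(\cdot,A\cdot)=X(\rho)$.

In particular, this covers reductions presented by equations of weighted order $\le\ell$, as in [K14, §4]. Such an equation is linear in the derivatives $Y_{a_1}\cdots Y_{a_p}X^j$ with $p\le\ell+w_j$. Here $X^j$ is a component of depth $w_j$ in an adapted frame extending the $Y_a$. In that frame (1) reads
$$Y_aX^j=-A^j_a+\sum_{w_i\ge w_j-1}\gamma^j_{ia}X^i,$$
with smooth $\gamma^j_{ia}$, and with $A^j_a=0$ for $w_j>1$. Repeated substitution puts the equation in the form (2).

### 3.2. Coordinates

For a bracket word $b$ of length $|b|$ in the letters $1,\dots,r$, let $Y_b$ be the corresponding iterated bracket of the $Y_a$. Let $e_b\in\mathfrak m_{-|b|}$ be the class of $Y_b(x)$. Choose words $b_1,\dots,b_n$ such that the $e_{b_j}$ form a basis of $\mathfrak m$. Put $Z_j=Y_{b_j}$ and $w_j=|b_j|$. We use the coordinates
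$$z\mapsto\exp\Big(\sum z^jZ_j\Big)(x).$$
We also regard $z$ as the point $\exp\sum z^je_{b_j}$ of the simply connected group $N$ with Lie algebra $\mathfrak m$.

Give $z^j$ weight $w_j$ and $\partial_j$ weight $-w_j$. Weights add under products and brackets, and vector fields of weight $\ge0$ vanish at $0$.

Let $L_v$ and $R_v$ be the left- and right-invariant fields on $N$ with value $v$ at $0$. The dilations $z^j\mapsto t^{w_j}z^j$ are automorphisms of $N$. Hence, for $v\in\mathfrak m_k$, both fields are polynomial and homogeneous of weight $k$.

**Lemma 2.** *For $v\in\Delta_x$, the Taylor series of $Y_v$ is $L_v$ plus terms of weight $\ge0$.*

*Proof.* Write $Y_b(x)=\sum_j c_b^jZ_j(x)$. We first show that each Taylor coefficient of each $Y_b$ is a polynomial in the constants $c$, and that this polynomial depends only on the words.

By the definition of the coordinates, the radial field $E=\sum z^j\partial_j$ equals $\sum z^jZ_j$, and $Z_j(0)=\partial_j$. Therefore
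$$[E,Y_b]+Y_b+\sum_jY_b(z^j)\,(Z_j-\partial_j)=\sum_jz^j\,Y_{[b_j,b]} .$$
Let the superscript $[d]$ denote the part whose coefficients have ordinary degree $d$. For $d\ge1$, this identity expresses
$$d\,Y_b^{[d]}+\sum_jc_b^jZ_j^{[d]}$$
polynomially through parts of degree $<d$. Taking $b=b_i$ determines $(d+1)Z_i^{[d]}$. After that, all $Y_b^{[d]}$ are determined. The claim follows by induction on $d$.

Now apply the claim to the fields $tY_a$, where $t>0$. Their constants are $t^{|b|-w_j}c_b^j$. We have $c_b^j=0$ for $w_j>|b|$, and $e_b=\sum_{w_j=|b|}c_b^je_{b_j}$. So, as $t\to0$, these constants tend to the constants of the corresponding left-invariant fields $L_a$ on $N$. Hence the Taylor coefficients of $tY_a$ tend to those of $L_a$.

The coordinates attached to the fields $tY_a$ are $t^{-w_j}z^j$. In them, the series of $tY_a$ is that of $Y_a$ with the part of weight $k$ multiplied by $t^{k+1}$. Convergence to $L_a$ therefore proves the lemma. ∎

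### 3.3. The lowest term

Let $(X,A)$ be a pair of power series with no terms of weight $<k$, and let $(W,B)$ be its part of weight $k$. By Lemma 2, the part of (1) of weight $k-1$ is
$$[W,L_v]=L_{Bv}\qquad(v\in\Delta_x).\tag{1'}$$
The right side of (2) has only terms of weight $>k-\ell$. So for $\ell\le k$ the part of (2) of weight $k-\ell$ is
$$\Lambda(x)(\hat\nabla^\ell B)=0,\tag{2'}$$
where $\hat\nabla$ is defined like $\nabla$, with $L_v$ in place of $Y_v$.

Let $\mathfrak a_k$ be the space of polynomial fields $W$ of weight $k$ that satisfy (1') for some polynomial matrix $B$ of weight $k$. Note that $W$ determines $B$. By the Jacobi identity, $\mathfrak a=\bigoplus\mathfrak a_k$ is a graded Lie algebra.

**Lemma 3.** *There is an injective homomorphism of graded Lie algebras $\iota:\mathfrak a\to\hat{\mathfrak m}$. On $\mathfrak a_k$ it is given by*
$$\iota W=-W(0)\quad(k<0),\qquad \iota W=\hat\nabla^kB\quad(k\ge0).$$
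*If (2') holds for all reductions of order $\ell\le k$, then $\iota W\in\mathfrak g_k(x)$.*

*Proof.* If $k<0$ then $B=0$. So (1') says that $W$ commutes with all left-invariant fields, that is, $W$ is right-invariant. Thus $v\mapsto-R_v$ is an isomorphism of $\mathfrak m$ onto the negative part of $\mathfrak a$.

If $k\ge0$ and $W$ commutes with all $R_v$, then $W$ is left-invariant. It vanishes at $0$, so $W=0$. The definition of $\hat{\mathfrak m}$ now gives an embedding $\iota$ with
$$\iota R_v=-v,\qquad[\iota W,v]=\iota[R_v,W].$$

We compute $\iota$ for $k\ge0$. If $k=0$ and $v\in\Delta_x$, then $W(0)=0$ and $R_v(0)=L_v(0)$ give
$$[\iota W,v]=[W,R_v](0)=[W,L_v](0)=Bv .$$
In general, $R_v$ commutes with left-invariant fields, so $[R_v,W]$ satisfies (1') with matrix $R_vB$. Taking $k$ such brackets reduces to weight $0$:
$$(\iota W)(v_1,\dots,v_k)=R_{v_k}\cdots R_{v_1}B=L_{v_1}\cdots L_{v_k}B .$$
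For the last equality, both sides have weight $0$ and so are constant. At the identity both equal
$$\partial_{t_1}\cdots\partial_{t_k}B(\exp t_1v_1\cdots\exp t_kv_k)\big|_{t=0}.$$

Finally, apply $L_{v_1}\cdots L_{v_{k-\ell}}$ to (2'). This gives $(\iota W)(v_1,\dots,v_{k-\ell})\in\ker\Lambda(x)=\tilde{\mathfrak g}_\ell(x)$. ∎

### 3.4. Proof of (a)

Let $\mathcal S^k$ consist of the symmetries whose Taylor series at $x$ has no terms of weight $<k$. Then $\mathcal S^{-\nu}=\mathcal S$ and $[\mathcal S^k,\mathcal S^{k'}]\subset\mathcal S^{k+k'}$.

For $X\in\mathcal S^k$, the matrix $A$ has no terms of weight $<k$ either. Otherwise the lowest part of $(X,A)$ would solve (1') with $W=0$ and $B\ne0$. So the parts $(W,B)$ of weight $k$ satisfy (1') and (2'). By Lemma 3 we may put
$$\sigma_k(X)=\iota W\in\mathfrak g_k(x),$$
and $\ker\sigma_k=\mathcal S^{k+1}$. For $X'\in\mathcal S^{k'}$, the part of weight $k+k'$ of $[X,X']$ is $[W,W']$. Hence $\operatorname{gr}\mathcal S\to\mathfrak g(x)$ is an injective homomorphism.

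For $k<0$, $\iota W=-W(0)$ is the class of $-X(x)$. For $k\ge0$, each $V_i$ is $L_{v_i}$ plus terms of weight $\ge0$. So the right side of $(*)$ is the value at $0$ of
$$[L_{v_1},[\dots[L_{v_k},L_{Bv_0}]\dots]].$$
Terms with fewer than $k$ derivatives on $B$ vanish at $0$. This leaves $(L_{v_1}\cdots L_{v_k}B)v_0$, which is the left side of $(*)$ by Lemma 3. ∎

### 3.5. Proof of (b)

If some $\mathfrak g(x)$ is infinite-dimensional, there is nothing to prove. So let all of them be finite-dimensional. Fix $x$, and choose $\kappa\ge0$ with $\mathfrak g_k(x)=0$ for all $k\ge\kappa$.

*Claim: a symmetry with zero Taylor series at $x$ vanishes near $x$.*

Put $m=\kappa+\nu$ and $K=(m+1)\nu$. Since the ranks are constant, the same frame and the same words $b_j$ serve at all points $y$ near $x$. They give coordinates centred at $y$ that depend smoothly on $y$, and Lemma 2 holds in each of them.

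Expand the pair $\xi=(X,A)$ of a symmetry in the coordinates at $y$. Let $\xi'(y)$ list its Taylor coefficients of weight $<\kappa$. Let $\xi''(y)$ list those of weights $\kappa,\dots,K$. By Lemma 2, the parts of (1) of weight $\le K-1$ and the parts of (2) of weight $\le K-\ell$ involve no other coefficients. They form a finite linear system
$$P(y)\,\xi''(y)=Q(y)\,\xi'(y),$$
whose matrices are smooth in $y$ and independent of $X$.

The matrix $P(x)$ is injective. Indeed, a nonzero vector in its kernel is a polynomial pair whose lowest part has some weight $k\in[\kappa,K]$ and solves (1') and (2'). By Lemma 3 this contradicts $\mathfrak g_k(x)=0$. Hence, for $y$ near $x$,
$$\xi''=(P^{\mathsf T}P)^{-1}P^{\mathsf T}Q\,\xi' .$$

Terms of weight $<\kappa$ have ordinary degree $\le m$. Terms of ordinary degree $\le m+1$ have weight $\le K$. So in a fixed chart the ordinary jets of $\xi$ satisfy
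$$j_y^{m+1}\xi=C(y)\,j_y^m\xi$$
with a smooth matrix $C$. Along each ray from $x$, the jet $j^m\xi$ therefore solves a homogeneous linear ODE. If $X$ has zero Taylor series at $x$, then so does $A$, and the initial value is zero. This proves the claim.

The set where a symmetry has zero Taylor series is closed. By the claim, which holds at every point, it is also open. So for a nonzero symmetry it is empty.

By (a), $\mathcal S^\kappa=\mathcal S^{\kappa+1}=\cdots$, so the elements of $\mathcal S^\kappa$ have zero Taylor series at $x$. Thus $\mathcal S^\kappa=0$, and
$$\dim\mathcal S=\dim\operatorname{gr}\mathcal S\le\dim\mathfrak g(x).$$
Since $x$ was arbitrary, (b) follows. ∎

## 4. Constant ranks are needed in (b)

**Proposition.** *There is an analytic bracket-generating distribution of rank 3 on $\mathbb R^7$ whose symbol is defined everywhere, which has finite type, and whose algebra of smooth symmetries is infinite-dimensional.*

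*Proof.* Use coordinates $t,s,x_1,\dots,x_5$, and write $\partial_i=\partial/\partial x_i$. Put
$$\varepsilon=\sin^3t,\qquad\lambda=\cos t-\varepsilon',\qquad U=\partial_1+t\partial_3+x_2\partial_4 .$$
Let $\Delta$ be spanned by
$$Y_1=\partial_t+\lambda sU,\qquad Y_2=\partial_2+t\partial_5,\qquad Y_3=\partial_s-\varepsilon U .$$
The brackets of length two are
$$F=[Y_3,Y_1]=\cos t\,U+\varepsilon\partial_3,\qquad G=[Y_1,Y_2]=\partial_5-\lambda s\partial_4,\qquad H=[Y_3,Y_2]=\varepsilon\partial_4 .$$
Their nonzero brackets with the $Y_a$ are
$$[Y_1,F]=-\sin t\,U+(\cos t+\varepsilon')\partial_3,\qquad[Y_2,F]=\cos t\,\partial_4,$$
$$[Y_1,G]=-\lambda's\,\partial_4,\qquad[Y_3,G]=-\lambda\partial_4,\qquad[Y_1,H]=\varepsilon'\partial_4 .$$
The determinant of $F,[Y_1,F]$ with respect to $U,\partial_3$ is $\cos^2t\,(1+3\sin^2t)+\sin^4t>0$. Also, $\varepsilon$ and $\cos t$ have no common zero. Hence $\Delta_3=T\mathbb R^7$.

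*The symbols.* Off the walls $\sin t=0$, the ranks are $(3,6,7)$. There $\mathfrak m_{-2}\cong\bigwedge^2\mathfrak m_{-1}$, and only $[Y_1,F]$ survives in $\mathfrak m_{-3}$.

On the walls, the ranks are $(3,5,7)$. The fields $Y_a,F,G$ are independent there, while $H$ vanishes together with its first derivatives. So the bracket $\mathfrak m_{-1}\times\mathfrak m_{-2}\to\mathfrak m_{-3}$, the only one in question, is well defined. It is
$$[v,F]=\pm(v^1\partial_3+v^2\partial_4),\qquad[v,G]=\mp v^3\partial_4 .$$
Thus there are exactly two symbols up to isomorphism.

*Finite type.* We use the Tanaka–Spencer criterion ([T, §11]; see [DZ, §1.3]). It says that $\hat{\mathfrak m}$ is finite-dimensional unless $\mathfrak m\otimes\mathbb C$ has a degree-zero derivation of rank one that vanishes in degrees $\le-2$.

Write such a derivation as $p\otimes v$ on $\mathfrak m_{-1}\otimes\mathbb C$. The Leibniz rule gives $[v,\ker p]=0$ and $[v,\mathfrak m_{-2}]=0$. The first condition forces $v=0$ off the walls, and the second forces $v=0$ on them. So both prolongations are finite-dimensional.

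*Symmetries.* The field $X=f(t)\partial_s$ commutes with $Y_2$ and $Y_3$. If $\varepsilon f'=\lambda f$, then $[X,Y_1]=-f'Y_3$, so $X$ is a symmetry. Between the walls, this equation has the solution
$$f=\frac1{\sin^3t}\exp\Big(-\frac1{2\sin^2t}\Big),$$
which vanishes to infinite order at each wall. Restrict $f$ to one interval $(j\pi,(j+1)\pi)$ and extend it by zero. As $j$ runs over $\mathbb Z$, this gives infinitely many independent smooth symmetries. ∎
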